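# A short proof of the Porcelli–Smith formula for the open-closed class of a spectral local system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli and Smith proved that a rank one spectral local system $\xi$ on an exact Lagrangian multiplies its open-closed bordism class by the unit $\eta\xi$, where $\eta$ is the stable Hopf map. We give a short proof. The twist that $\xi$ puts on broken discs is the restriction of a holonomy map defined on all free loops. It therefore extends over the usual bordism from broken discs to constant discs. The holonomy map comes from the Yoneda lemma, and one Koszul sign determines its value on constant loops.

## 1. Introduction

We work in the setting of [PS3]. Let $\Psi=(\Theta\to\Phi)$ be a commutative tangential pair, with commutative Thom ring spectrum $R=R_\Psi$. Let $X$ be a Liouville domain with a $\Phi$-orientation $\phi$. Let $L\subset X$ be a closed exact Lagrangian of dimension $d$ with a compatible $\Theta$-orientation.

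To a local system $\xi:L\to BGL_1(R)$, Porcelli and Smith associate an open-closed class
$$[L,\xi]\in\Omega^{E_\Psi,\mathcal{OC}}_d(T,\phi|_T).$$
Here $T=X$ in general. For suitable Floer data the evaluation maps land in $L$, and one may take $T=L$. We treat both cases together. Let $[\eta\xi]\in R^0(L)^\times$ be the class of
$$L\xrightarrow{\ \xi\ }BGL_1(R)\xrightarrow{\ \eta_*\ }GL_1(R).$$

**Theorem 1** (Porcelli–Smith [PS3, Theorems 1.3 and 8.1]). *For all $\Psi$, $X$, $L$ and $\xi$ as above,*
$$[L,\xi]=[L]\cap[\eta\xi]\qquad\text{and}\qquad[\eta\xi]^2=1 .$$
*The cap product is formed in $L$ and pushed forward to $T$.*

Applications are given in [PS4].

### The known proof

The only proof I know of is that of [PS3, §8]. It reduces the formula to a theorem of Schlichtkrull [Sch], which identifies a composite
$$BGL_1(R)\to B^{\mathrm{cyc}}GL_1(R)\to GL_1(R)$$
with $\eta_*$. That theorem extends work of Bökstedt and Waldhausen [BW] on the sphere spectrum. The reduction uses:

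- a comparison of Floer and Morse moduli spaces;
- one-pointed and two-pointed cyclic bar constructions, with finite-level models of both;
- specially chosen ("saturated") stabilisation data and auxiliary orderings;
- an explicit lift through a zigzag between a cyclic bar construction and a $\Gamma$-space.

### What is new

The proof below needs none of these four steps and does not quote Schlichtkrull's theorem. It has two parts.

1. Proposition 2 constructs a holonomy map on free loops and computes it on constant loops. Its content is that of Schlichtkrull's computation. We state it in a form that applies directly to broken discs, and prove it from scratch.
2. We apply this map to the boundary loops of all discs in the bordism from the open-closed moduli space to $L$. This works for any regular Floer data.

We also obtain an explicit bound on the order of $[L,\xi]-[L]$ (Corollary 3).

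Cutting loops into arcs is the idea behind the cyclic bar model of free loop spaces [Go] and nonabelian Poincaré duality [Lu, §5.5.6], though we use neither result. Carmeli, Schlank and Yanovski [CSY] compute the dimension of an invertible object by naturality and one odd example, and we recognise $\eta$ by the same device. Step 1 of §4 is an observation also made in [PS3, §8.3].

### What is assumed

We take as given the construction of the objects in the statement. This consists of the untwisted moduli spaces with their coherent orientations, including the bordism to constant discs, and the definition of twisting. It is recalled in §3 and is also the starting point of the original proof. No result of [PS3, §8] is used.

From homotopy theory we use two classical facts.

**(A)** For a grouplike $E_1$-monoid $M$ there is a natural equivalence of $E_1$-monoids $M\simeq\Omega BM$. There is an equivalence $M\mapsto\mathbf BM$ from grouplike $E_\infty$-monoids to *connected* spectra (those with $\pi_i=0$ for $i\le0$), and $\Omega^\infty\mathbf BM\simeq BM$ naturally. See [Se], [BF] and [Lu, §5.2.6].

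**(B)** $\pi_1\mathbb S=\{0,\eta\}$.

In these terms, $\eta_*$ is precomposition with $\eta:\Sigma\mathbb S\to\mathbb S$:
$$\eta_*:BM\simeq\operatorname{Map}(\mathbb S,\mathbf BM)\longrightarrow\operatorname{Map}(\Sigma\mathbb S,\mathbf BM)\simeq M .$$

Diagrams, limits and colimits are meant in the $\infty$-categorical sense, so "natural" includes all coherence homotopies. We write $\Omega Y$ for the monoid of Moore loops in $Y$.

## 2. Holonomy

An $E_\infty$-monoid $M$ defines a covariant functor $S\mapsto M^S$ on finite sets, by multiplying along fibres. The map from $S$ to a point gives the total product $\mu:M^S\to M$, which is natural in $S$ and $M$. On a diagram of finite sets whose maps have compatibly ordered fibres, the functor $S\mapsto M^S$ depends only on the underlying $E_1$-monoid. The transformation $\mu$ still uses commutativity, and this is where $\eta$ will come from.

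Fix an oriented circle $S^1$ of any length. For a based space $Y$, put $\mathcal LY=\operatorname{Map}(S^1,Y)$. For a nonempty finite set $F\subset S^1$, define
$$\mathcal L_FY=\{\gamma\in\mathcal LY:\gamma(F)=*\},\qquad C_F=\pi_0(S^1\setminus F).$$
If $F\subseteq F'$, then $\mathcal L_{F'}Y\subseteq\mathcal L_FY$, and the orientation orders the fibres of $C_{F'}\to C_F$. Restricting a loop to its arcs gives a homotopy equivalence
$$\operatorname{cut}:\mathcal L_FY\longrightarrow(\Omega Y)^{C_F},$$
which is strictly natural in $F$ and $Y$. When $Y=BM$ we identify the target with $M^{C_F}$ by (A).

**Proposition 2.** *Let $Z\subset S^1$ be finite and let $M$ be a grouplike $E_\infty$-monoid. There is a map $h:\mathcal LBM\to M$ such that:*

1. *$h|_{\mathcal L_FBM}\simeq\mu\circ\operatorname{cut}$, naturally in the nonempty subset $F\subseteq Z$;*
2. *the restriction of $h$ to the constant loops $BM\subset\mathcal LBM$ is homotopic to $\eta_*$.*

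*Proof.* Enlarging $Z$, assume $|Z|\ge2$. We treat all $M$ at once.

**Construction of $h$.** For $F\subseteq Z$, let $K_F$ be the cofibre of $\Sigma^\infty F_+\to\Sigma^\infty S^1_+$. Then
$$\mathcal LBM\simeq\operatorname{Map}(K_\emptyset,\mathbf BM),\qquad \mathcal L_FBM\simeq\operatorname{Map}(K_F,\mathbf BM).$$
We claim that
$$K_\emptyset\simeq\lim_{\emptyset\ne F\subseteq Z}K_F. \tag{1}$$
The cube $F\mapsto\Sigma^\infty F_+$ is the sum, over $z\in Z$, of the cubes whose value is $\mathbb S$ if $z\in F$ and $0$ otherwise. Since $|Z|\ge2$, each summand is constant in some direction, so its total fibre vanishes. The same holds for the constant cube $\Sigma^\infty S^1_+$. Hence it holds for the cofibre cube $F\mapsto K_F$, which proves (1).

For $F\ne\emptyset$ the space $S^1/F$ is a wedge of circles, so $K_F$ is connected. The maps
$$\mu\circ\operatorname{cut}:\operatorname{Map}(K_F,\mathbf BM)\longrightarrow M\simeq\operatorname{Map}(\Sigma\mathbb S,\mathbf BM)$$
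are natural in both $F$ and $M$. By (A) and the Yoneda lemma for connected spectra, they are induced by a cone $(\Sigma\mathbb S\to K_F)_{F\neq\emptyset}$. By (1), this cone factors through a map
$$t:\Sigma\mathbb S\longrightarrow K_\emptyset=\Sigma^\infty S^1_+ ,$$
which is independent of $M$. Let $h$ be precomposition with $t$. Property 1 holds by construction.

**Constant loops.** On constant loops, $h$ is precomposition with
$$\Sigma\mathbb S\xrightarrow{\ t\ }\Sigma^\infty S^1_+\longrightarrow\mathbb S ,$$
where the second map is induced by $S^1\to\mathrm{pt}$. By (B), this composite is $0$ or $\eta$. So it suffices to find one $M$ for which $h$ is not nullhomotopic on constant loops.

Take the groupoid of graded lines. Its objects are the integers, and its only morphisms are the automorphisms $\pm1$ of each object. The tensor product adds objects and multiplies signs. The symmetry $x\otimes y\to y\otimes x$ is $(-1)^{xy}$. The realisation $M$ of this groupoid is a grouplike $E_\infty$-monoid with $\pi_1M=\{\pm1\}$. The inclusion of objects $j:\mathbb Z\to M$ is a map of $E_1$-monoids.

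Choose distinct points $p,q\in Z$. Cutting identifies the diagram
$$\mathcal L_{\{p\}}B\mathbb Z\longleftarrow\mathcal L_{\{p,q\}}B\mathbb Z\longrightarrow\mathcal L_{\{q\}}B\mathbb Z$$
with $\mathbb Z\xleftarrow{+}\mathbb Z^2\xrightarrow{+}\mathbb Z$. Its homotopy pushout $Q$ is therefore a graph, with an edge $e_{x,y}$ joining the two copies of $x+y$ for each $(x,y)\in\mathbb Z^2$. By property 1, the composite
$$Q\longrightarrow\mathcal LB\mathbb Z\xrightarrow{\ \mathcal LBj\ }\mathcal LBM\xrightarrow{\ h\ }M$$
is induced by the maps $\mathbb Z^{C_F}\xrightarrow{\,j\,}M^{C_F}\xrightarrow{\,\mu\,}M$.

Starting from $p$ one meets the two arcs in the order $x,y$. Starting from $q$ one meets them in the order $y,x$. So $e_{x,y}$ is sent to the symmetry $x\otimes y\to y\otimes x$. The edges $e_{0,0}$ and $e_{1,-1}$ have the same endpoints, and the circle they form is sent to $-1\in\pi_1M$.

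In $\mathcal LB\mathbb Z$ this circle lies in the component of contractible loops. Since $B\mathbb Z\simeq S^1$, the inclusion of the constant loops is an equivalence onto that component. Hence $h|_{BM}\circ Bj$ is nontrivial on $\pi_1$. This proves property 2. ∎

## 3. The definition of $[L,\xi]$

This section recalls the construction in [PS3] and fixes notation. A manifold over $T$ is called *oriented* if it is $E_\Psi$-oriented relative to $\phi$. We round corners without comment.

### 3.1. Units

See [PS3, §§2.2, 2.5, 2.8]. Let $\mathcal I$ be the category of the sets $[n]=\{1,\dots,n\}$ and injections. The stably invertible components $G(n)\subset\Omega^nR_n$ form a convergent commutative $\mathcal I$-monoid. From now on
$$M=GL_1(R)=\operatorname{hocolim}_{\mathcal I}G .$$
Convergence implies that the connectivity of the canonical map $\iota:G(n)\to M$ tends to infinity with $n$.

The $E_\infty$-structure on $M$ is defined as follows. Let $\mathcal I^\otimes$ be the category of finite families $(n_s)_{s\in S}$. A morphism to $(n'_r)_{r\in S'}$ consists of a partially defined map $f:S\to S'$ and injections $\bigsqcup_{f(s)=r}[n_s]\to[n'_r]$. Multiplication makes $(n_s)\mapsto\prod_sG(n_s)$ a functor on $\mathcal I^\otimes$.

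The projection $(n_s)_{s\in S}\mapsto S$ is an opfibration with fibres $\mathcal I^S$. Left Kan extension along it takes homotopy colimits over these fibres, and gives the $\Gamma$-space $S\mapsto M^S$. The $\Gamma$-space written in [Sch, §5.2] and [PS3, §2.5] is the usual strict model of this one. The unit of the Kan extension is a transformation
$$\iota:\prod_{s\in S}G(n_s)\longrightarrow M^S,\qquad\text{natural on }\mathcal I^\otimes. \tag{2}$$

### 3.2. Zero sets and cap products

See [PS3, §§5.3, 7.3–7.5]. The space $R_n$ is the Thom space of a rank $n$ bundle $V_n\to U_n$, where $U$ is a grouplike convergent commutative $\mathcal I$-monoid. The structure maps and products of $R$ come from bundle maps that are isomorphisms on fibres.

Let $P$ be a compact oriented manifold over $T$, and let $f:P\to G(n)$. After a perturbation, the adjoint $P\times S^n\to R_n$ is transverse to the zero section. Its zero set $P^f\subset P\times\mathbb R^n$ satisfies
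$$TP^f\oplus V_n\cong TP\oplus\mathbb R^n, \tag{3}$$
where all bundles are pulled back to $P^f$. One orients $P^f$ using (3) and an inverse, in $U$, of the map $P^f\to U_n$. Stably, this inverse is a contractible choice.

Stabilising $f$ does not change $P^f$, and the construction commutes with products and with taking boundaries.

Suppose $P$ is closed and $\alpha:P\to M$ is a map. Lift $\alpha$ up to homotopy to $f:P\to G(n)$ with $n$ large, and put
$$\langle P,\alpha\rangle=[P^f]\in\Omega_*^{E_\Psi,\mathcal{OC}}(T,\phi|_T).$$
Lifts and transverse perturbations extend over bordisms. So this class depends only on the oriented bordism class of the pair $(P,\alpha)$ over $T$. The cap product is defined by this construction; in particular
$$[L]\cap[\alpha]=\langle L,\alpha\rangle. \tag{4}$$

### 3.3. The untwisted moduli spaces

See [PS1, §7.6], [PS2, §7.3] and, for the orientations, [PS3, §5.2]. Fix regular Floer data. Number the Hamiltonian chords from $L$ to $L$ as $1,\dots,m$, in order of nonincreasing degree. There are compact, coherently oriented moduli spaces with faces:

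- $\mathcal E_i$, of discs with one output $i$;
- $\mathcal M_{ij}$, of strips from $i$ to $j$, which is empty unless $i<j$;
- $\Upsilon_i$, of discs with one input $i$ and an interior marked point, which gives the map to $T$.

For a nonempty set $\sigma=\{i_0<\dots<i_k\}$, put
$$N_\sigma=\mathcal E_{i_0}\times\mathcal M_{i_0i_1}\times\dots\times\mathcal M_{i_{k-1}i_k}\times\Upsilon_{i_k}.$$
The closed $d$-manifold $N=\Upsilon\circ\mathcal E$ is obtained by gluing the $N_{\{i\}}$ along their common faces, so that $N_\sigma=\bigcap_{i\in\sigma}N_{\{i\}}$. Faces have collars, so
$$\operatorname{hocolim}_\sigma N_\sigma\simeq N. \tag{5}$$

Glue these broken discs to unpunctured discs, and then turn off the Hamiltonian term. By exactness, the discs at the far end are constant. The resulting parametrised moduli space $W$ is an oriented bordism over $T$ from $N$ to $L$. It involves no local system. Its points are possibly broken discs with boundary on $L$, and $L\subset\partial W$ consists of the constant discs.

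### 3.4. Twisting

See [PS3, §§6.2, 6.3, 7.2, 7.4–7.6]. Fix a smooth map $\kappa:L\to L$, homotopic to the identity, that sends all endpoints of chords to a base point (one in each component of $L$). Take $\xi$ to be based.

Let $\mathcal A$ be one of $\mathcal E_i$, $\mathcal M_{ij}$, $\Upsilon_i$, and let $b$ be a boundary arc of its domain. For $u\in\mathcal A$, parametrise $\kappa\circ u|_b$ anticlockwise by arc length, and apply $\xi$. This defines
$$\gamma_b:\mathcal A\longrightarrow\Omega BM\simeq M .$$

*Twisting data* for $\xi$ consist of integers $n_b$, maps $\Xi_b:\mathcal A\to G(n_b)$, and homotopies
$$\iota\circ\Xi_b\simeq\gamma_b. \tag{6}$$
They are chosen, by induction on $\dim\mathcal A$, to be compatible with breaking. This means that on a face where $b$ breaks into arcs $b'$:

- there are given injections $\bigsqcup[n_{b'}]\to[n_b]$, associative under further breaking;
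- $\Xi_b$ is the corresponding product of the $\Xi_{b'}$;
- the homotopy (6) is, through (2), the product of the homotopies for the $b'$.

The boundary circle of the discs in $W$ is likewise assigned an integer $n$, with associative injections into $[n]$. We need no twisting map on $W$.

The twisted moduli space $\mathcal A^\xi$ is the zero set of $\prod_b\Xi_b$, which is arranged to be transverse. It is oriented as in §3.2, with inverses chosen compatibly with breaking. Finally, $[L,\xi]$ is the class of the closed manifold $N^\xi$ glued from the pieces $\mathcal E_i^\xi\times\Upsilon_i^\xi$.

## 4. Proof of Theorem 1

### Step 1. The twists multiply to a single map on $N$

On $N_\sigma$, multiply the maps $\Xi_b$ over all arcs $b$ of the broken disc, using the injection $\bigsqcup_b[n_b]\to[n]$. By compatibility with breaking, these products agree on overlaps. They define a map
$$\Xi:N\longrightarrow G(n).$$

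Zero sets commute with products and are unchanged by stabilisation. So the part of $N^\Xi$ over $N_\sigma$ is the product of the twisted factors of $N_\sigma$, compatibly with faces. Hence $N^\Xi=N^\xi$ as manifolds over $T$.

On each such part, the isomorphism (3) is the stabilised sum of those for the factors. The inverses chosen on the factors multiply to an inverse on $N^\Xi$, because they are compatible with breaking. So the orientations agree too, and
$$[L,\xi]=\langle N,\iota\Xi\rangle. \tag{7}$$

### Step 2. Parametrising the boundary loops

Mark a boundary point on the domains of $W$, continuously, lying on the $\Upsilon$-component when the domain is broken. For $u\in W$, traverse the whole boundary from this point and apply $\kappa$ and $\xi$ as in §3.4. This gives a free Moore loop
$$\gamma_u:[0,\ell_u]\longrightarrow BM .$$
It depends continuously on $u$ for the same reason as the $\gamma_b$ do, namely Gromov–Floer convergence with exponential decay along necks. For $u\in L$ it is the constant loop at $\xi\kappa(u)$.

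For $u\in N_\sigma$, the loop passes the breaking points in the order $i_k,\dots,i_0,i_0,\dots,i_k$. Call the corresponding times
$$\tau_{-i_k}(u)\le\dots\le\tau_{-i_0}(u)\le\tau_{i_0}(u)\le\dots\le\tau_{i_k}(u).$$
Put $J=[-m-1,m+1]$, $S^1=J/\partial J$ and $Z=\{\pm1,\dots,\pm m\}$. The arcs of a disc in $N_\sigma$ are then indexed by $C_{\pm\sigma}$, naturally in $\sigma$, where $\pm\sigma=\sigma\cup(-\sigma)$.

Let $W'$ be the space of pairs $(u,\rho)$, where $u\in W$ and $\rho:J\to[0,\ell_u]$ is a continuous nondecreasing surjection. Define
$$N'_\sigma=\{(u,\rho)\in W':u\in N_\sigma,\ \rho(z)=\tau_z(u)\text{ for all }z\in\pm\sigma\}.$$
The projections $W'\to W$ and $N'_\sigma\to N_\sigma$ are homotopy equivalences. Indeed, piecewise linear interpolation gives a section, and straight lines in $\rho$ give a deformation onto it. The map
$$\lambda:W'\longrightarrow\mathcal LBM,\qquad\lambda(u,\rho)=\gamma_u\circ\rho ,$$
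sends $N'_\sigma$ into $\mathcal L_{\pm\sigma}BM$.

On $N'_\sigma$ there is a homotopy
$$\operatorname{cut}\circ\lambda\simeq(\gamma_b)_{b\in C_{\pm\sigma}}, \tag{8}$$
since the two sides differ only by reparametrisation. Explicitly, for $s\in[0,1]$ put $\rho_s(x)=(1-s)x+s\rho(x)$. Define a loop $\gamma^s$ on the interval $\rho_s(J)$ by
$$\gamma^s(\rho_s(x))=\gamma_u(\rho(x)),$$
and cut it at the points $\rho_s(z)$ for $z\in\pm\sigma$. The loop $\gamma^s$ does not depend on $\sigma$, so (8) is strictly natural in $\sigma$.

### Step 3. The twist extends over $W$

Let $h$ be the map of Proposition 2 for this $Z$ and $M=GL_1(R)$. As maps $N'_\sigma\to M$,
$$\iota\Xi\;\simeq\;\mu\circ(\iota\Xi_b)_b\;\simeq\;\mu\circ(\gamma_b)_b\;\simeq\;\mu\circ\operatorname{cut}\circ\lambda\;\simeq\;h\lambda .$$
The first homotopy is the naturality of (2), applied to the morphism $(n_b)_{b\in C_{\pm\sigma}}\to(n)$ of $\mathcal I^\otimes$. The second is (6), the third is (8), and the fourth is property 1 of Proposition 2.

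All four are natural in $\sigma$. For the first this is associativity of the injections, and for the second it is compatibility of (6) with breaking. They therefore assemble to a homotopy $\iota\Xi\simeq h\lambda$ on $\operatorname{hocolim}_\sigma N'_\sigma$. By (5) and Step 2, this homotopy colimit projects to $N$ by an equivalence.

Define
$$H:W\simeq W'\xrightarrow{\ \lambda\ }\mathcal LBM\xrightarrow{\ h\ }M .$$
We have shown that $H|_N\simeq\iota\Xi$. Over $L$ the loops are constant, so property 2 of Proposition 2 gives
$$H|_L\simeq\eta_*\xi\kappa\simeq\eta_*\xi .$$
Thus $(W,H)$ is an oriented bordism over $T$ from $(N,\iota\Xi)$ to $(L,\eta_*\xi)$. By (7) and (4),
$$[L,\xi]=\langle N,\iota\Xi\rangle=\langle L,\eta_*\xi\rangle=[L]\cap[\eta\xi].$$

Finally, $2\eta=0$, and the group law on $[L,M]=R^0(L)^\times$ is multiplication. Hence $[\eta\xi]^2=1$. ∎

## 5. An explicit torsion bound

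Porcelli and Smith deduce, by localising at odd primes, that some power of $2$ kills $[L,\xi]-[L]$. They also show that $2$ suffices when $L$ is a homotopy sphere [PS3, §8.7]. The following contains both statements.

**Corollary 3.** *Suppose $L$ is covered by $c+1$ open sets, on each of which $\xi$ is nullhomotopic. Then*
$$2^c\big([L,\xi]-[L]\big)=0 .$$
*One can always take $c=d$, and one can take $c=1$ if $L$ is a homotopy sphere.*

*Proof.* Put $a=[\eta\xi]-1\in R^0(L)$. This class vanishes on each open set $O$ of the cover, so it lifts to $R^0(L,O)$. Multiplying the $c+1$ lifts gives $a^{c+1}=0$. From $(1+a)^2=1$ we get $a^2=-2a$, and so
$$(-2)^ca=a^{c+1}=0 .$$
By Theorem 1, $[L,\xi]-[L]=[L]\cap a$, which proves the first claim. The second follows from the standard bounds on Lusternik–Schnirelmann category, since $BM$ is connected. ∎
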